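\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{notn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\makeatletter\let\c@equation\c@thm\makeatother
\numberwithin{equation}{section}
\newcommand{\Ab}{\bar A}
\newcommand{\Kb}{\bar K}
\newcommand{\kb}{\bar k}
\newcommand{\Gb}{\bar\Gamma}
\newcommand{\J}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\newcommand{\F}{\mathbb F}
\newcommand{\m}{\mathfrak m}
\newcommand{\s}{\sigma}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dl}{dlog}
\DeclareMathOperator{\rsw}{rsw}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
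\DeclareMathOperator{\Nm}{Nm}

\title{Ramification Theory for Arbitrary Galois Extensions of Valuation Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{small}\begin{center}\textbf{Abstract}\end{center}
For a cyclic extension of degree $p$ of a henselian valued field, Thatte
expressed the Swan conductor ideal through a lower ramification ideal and
refined it to a differential form. We extend both results to all finite Galois
extensions, abelian or not, in any characteristic, in any rank and with any
defect. One step is to remove the defect by a base change that loses no
information about ramification.
\end{small}

\section{Introduction}

Thatte proved two theorems on cyclic extensions of degree $p$ of henselian
valued fields of residue characteristic $p$. The first says that the Swan
conductor, an ideal $H$, is the norm of a lower ramification ideal $\J_\s$. The
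second refines $H$ to a differential form, generalizing Kato's refined Swan
conductor \cite{K2}, and computes this form by means of the norm. They were
proved in \cite{T1} for Artin-Schreier extensions that are defectless or of
rank $1$, and in \cite{T2} for all ranks and in mixed characteristic. Here we
remove the restriction on the Galois group.

In higher degree, Kato and Thatte \cite{KT} extended the upper ramification
groups of Abbes and Saito \cite{AS} to all henselian valuation rings, and
Novacoski \cite{N} computed differents and norms of ramification ideals for
pure extensions. More is known for discrete valuations. Borger \cite{B} proposed
to compute conductors after a generic base change. Saito \cite{Sa} proved that
such a base change preserves the Abbes-Saito filtration, and attached a form
over the residue field to each character of a graded quotient. Kato, Leal and
Saito \cite{KLS} defined a refined Swan conductor modulo a smaller ideal for
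abelian characters. Such extra precision is essential when there is defect,
because a non-principal ideal has zero fibre over the residue field.

\subsection{The Invariants}

Let $K$ be a henselian field with non-trivial valuation $v$, valuation ring $A$
and residue field $k$ of characteristic $p>0$. Let $\Kb$ be an algebraic
closure, with valuation ring $\Ab$, maximal ideal $\m$, value group $\Gb$ and
residue field $\kb$. Put $\Ab_\gamma=\{x\in\Kb\mid v(x)\ge\gamma\}$. We write
$G_K$ for the absolute Galois group and $\omega_A$ for the module of logarithmic
differential $1$-forms of \cite{T1}, generated by the $\dl x$, $x\in K^\times$.
For a polynomial $F$ over $A$, $dF$ is obtained by applying $d$ to the
coefficients.

For a finite Galois extension $L|K$ and $\s\in\Gal(L|K)$, let $\J_\s$ be the
ideal of $\Ab$ generated by the $\s(x)/x-1$, $x\in L^\times$. The wild inertia
group is $P=\{\s\mid\J_\s\ne\Ab\}$. Let $\J$ be the smallest of the $\J_\s$ with
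$\s\neq1$ (and $\J=\Ab$ if $L=K$), and put
\[
\cN(L|K)=\J\prod_{\s\ne1}\J_\s .
\]
In degree $p$ this is $\J_\s^p$, the norm ideal of \cite{T1} extended to $\Ab$.

We call a henselian field \emph{prepared} if its value group is divisible and
its residue field is separably closed. Every valued field $K$ has a standard
prepared extension $K^\sharp$, namely the strict henselization of
$K(T_\gamma:\gamma\in\Gb)$ for the Gauss valuation with $v(T_\gamma)=\gamma$. We
call $K$ \emph{monogenic} if it is prepared, all its finite extensions are
defectless, and $[k:k^p]=p$. Over such a field each $\J_\s$ with $\s\ne1$ is
principal. We then write $j(\s)$ for the valuation of a generator, put
$j(1)=\infty$, and define
\[
u(\s)=\sum_{\tau\in\Gal(L|K)}\min(j(\s),j(\tau)).
\]

Thatte's ideal $H$ is generated by the $1/f$, as $\alpha^p-\alpha=f$ runs through
the Artin-Schreier equations of $L$. We replace these by arbitrary systems of
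equations. Let $\Ab\{t\}$ be the henselization of $\Ab[t]=\Ab[t_1,\dots,t_n]$
along the ideal $(t)$.

\begin{defn}\label{def}
Let $K$ be prepared, $L|K$ finite separable and $0\le\rho\in\Gb$. A
\emph{presentation} of $L$ consists of integral elements $z=(z_1,\dots,z_n)$
with $L=K(z)$, and $f=(f_1,\dots,f_n)\in A[X_1,\dots,X_n]^n$ with $f(z)=0$. It is
\emph{$\rho$-split} if, for $g\in A$ with $v(g)=\rho$, the system $f(X)=gt$ has
a solution $X(t)\in\Ab\{t\}^n$ with $X(0)=z$. We say that $L|K$ is
\emph{bounded by $\rho$} if it has a $\rho$-split presentation.

For general $K$, we say that $L|K$ is bounded by $\rho$ if $LK^\sharp|K^\sharp$
is. Put
\[
H=\{0\}\cup\{0\ne h\in\Ab\mid L|K\text{ is bounded by }v(h)\}.
\]
Let $G_K^{\rho+}\subset G_K$ be the subgroup fixing all extensions bounded by
$\rho$.
\end{defn}

The two meanings of ``bounded'' agree for prepared $K$, by Lemma \ref{ec}. As an
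example, let $\alpha^p-\alpha=f$ and $v(c^p)=-v(f)>0$. Then the presentation
$X^p-c^{p-1}X-c^pf$ is $v(1/f)$-split by Hensel's lemma, so $1/f\in H$.

\subsection{Main Results}

\begin{thm}\label{hn}
Every $K$ has a monogenic valued extension $K'$ such that, for every finite
Galois extension $L|K$, we have $\Gal(LK'|K')=P$ and
\[
H=\Ab\cap\cN(LK'|K').
\]
The image of $G_K^{\rho+}$ in $\Gal(L|K)$ is $\{\s\in P\mid u(\s)>\rho\}$, with
$u$ computed in $LK'|K'$. For every monogenic extension $K''$ of $K$ we have
$H\subset\cN(LK''|K'')$.
\end{thm}

\begin{cor}\label{bounds}
If $P$ has order $N>1$, then $\J^N\subset H\subset\J^p$.
\end{cor}

For $N=p$ this is the equality $H=\J_\s^p$. So in degree $p$ our $H$ is the ideal
of \cite{T1,T2}, extended to $\Ab$. In higher degree the $\J_\s$ do not determine
$H$, and a base change cannot be avoided (Example \ref{ex1}).

For the second theorem, fix $0\le\rho<r$ in $\Gb$ and put
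\[
r_0=\rho+\frac{r-\rho}{p},\qquad
\cW(K)=(\Ab_{-r}/\Ab_{-r_0})\otimes_A\omega_A .
\]
Assume that $r-r_0\le v(p)$, which is no condition in characteristic $p$. All
characters are continuous.

\begin{thm}\label{rsw}
There is a unique family of homomorphisms
\[
\rsw:\Hom(G_K^{\rho+}/G_K^{r+},\F_p)\longrightarrow\cW(K),
\]
for $K$ and all its henselian valued extensions, with the following properties.
\begin{enumerate}[(a)]
\item It commutes with extensions of valued fields.
\item Let $K$ be monogenic and $M|K$ bounded by $\rho$. Let $\chi$ come from a
cyclic extension $M_1|M$ of degree $p$, with $\chi(\s)=1$. Let $y$ be a unit of
$M_1$ whose residue is not a $p$-th power, and $F$ the minimal polynomial of
$x=\Nm_{M_1|M}(y)$ over $K$. Then
\begin{equation}\label{formula}
\rsw(\chi)=-\frac{(dF)(x)}{F'(x)\,\Nm_{M_1|M}(\s y-y)} .
\end{equation}
\end{enumerate}
Furthermore, the following hold for every $K$.
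\begin{enumerate}[(i)]
\item For $r_0\le\rho'\le r$, the character $\chi$ vanishes on $G_K^{\rho'+}$ if
and only if $\rsw(\chi)$ lies in the image of $\Ab_{-\rho'}\otimes\omega_A$. In
particular the kernel of $\rsw$ is $\Hom(G_K^{\rho+}/G_K^{r_0+},\F_p)$.
\item If $K$ has characteristic $p$ and $\chi(\s)=\s\alpha-\alpha$, where
$\alpha^p-\alpha=f\in K^\times$ and $v(f)\ge-r$, then $\rsw(\chi)=f\otimes\dl f$.
\end{enumerate}
\end{thm}

\begin{rem}
Thatte's setting is $\rho=0$. There (ii) is her rule $1/f\mapsto\dl f$. For
$M=K$, formula \eqref{formula} reads $\Nm(\s y/y-1)\rsw(\chi)=\dl\Nm(y)$, which
is the commutativity of her diagram. The precision $r_0=r/p$ is that of
\cite{KLS}, and it is optimal (Example \ref{ex3}). For $\rho>0$ the character
$\chi$ need not extend to $G_K$, and this is how non-abelian extensions enter.
Every character $G_K^{\rho+}\to\F_p$ is covered by some admissible $r$, and
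$\rsw$ determines $H$ whenever $H\ne H^2$ (see \S\ref{cons}).
\end{rem}

\begin{rem}
Definition \ref{def} is an algebraic variant of the tubular neighbourhoods of
\cite{AS}, and $K^\sharp$ plays the part of the log smooth extensions of
\cite{KT}. We use no result of these papers. We also do not prove a general
comparison with their filtrations; in degree $p$ it follows from Corollary
\ref{bounds} and \cite[Theorem 1.1]{KT}.
\end{rem}

\subsection{Outline}
\begin{itemize}
\item \textbf{Preliminaries and the monogenic case:} Sections 1 and 2.
\item \textbf{The defect:} Section 3 shows that a prepared field is
existentially closed in a defectless one.
\item \textbf{Proofs of the main results:} Section 4 studies one step of degree
$p$ above a bounded extension. Sections 5 and 6 prove Theorems \ref{hn} and
\ref{rsw}.
\item \textbf{Appendix:} Section 7 contains examples showing the limits of the
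statements.
\end{itemize}

\section{Preliminaries: Prepared Fields, Series, Cyclic Extensions,
Presentations}

\subsection{Prepared Fields}
The absolute Galois group of a prepared field is pro-$p$. So every finite
extension is a tower of normal extensions of degree $p$. Each step is either
immediate or has a purely inseparable residue extension of degree $p$. A
prepared field of characteristic $0$ contains a primitive $p$-th root of unity
$\zeta$. We write $B_L$ for the valuation ring of a finite extension $L$.

\begin{lm}\label{sharp}
\begin{enumerate}[(i)]
\item If $L|K$ is finite Galois, then $\Gal(LK^\sharp|K^\sharp)=P$. For $\s\in P$,
the ideal $\J_\s$ of $LK^\sharp$ is generated by that of $L$.
\item $\omega_{A^\sharp}=(A^\sharp\otimes_A\omega_A)\oplus\bigoplus_\gamma
A^\sharp\dl T_\gamma$, and the second summand is free on the $\dl T_\gamma$.
\item If $K$ is prepared, then $\Omega^1_A/p\to\omega_A/p$ is an isomorphism.
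\end{enumerate}
\end{lm}
\begin{proof}
(i) The element $\s(Q)/Q-1$ lies in the ideal generated by $\J_\s$ for every
non-zero $Q\in L[T]$, hence for every $Q\in L(T)^\times$. Since $L(T)$ and $K(T)$
have the same value group, the inertia group of $L(T)|K(T)$ is $P$. If $\s\in P$,
the congruence $\s\equiv1\bmod\J_\s$ passes to the strict henselization, which
is ind-\'etale.

(ii) A homomorphism from $\omega_A$ to an $A^\sharp$-module amounts to a
homomorphism $\partial$ on $K^\times$ such that $b\mapsto b\,\partial b$ is
additive on $A$. It extends uniquely to $K(T)$, with any prescribed values on
the $T_\gamma$, by the rule $\partial Q=\sum(a_mT^m/Q)\,\partial(a_mT^m)$ for
$Q=\sum a_mT^m$. It then extends uniquely to $K^\sharp$, since derivations extend
uniquely along ind-\'etale maps and the value group does not change.

(iii) The inverse sends $\dl(wb^p)$ to $dw/w$, for $w\in A^\times$ and
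$b\in K^\times$.
\end{proof}

An extension $K_2|K$ will be called \emph{faithful on forms} if
$(\Ab/b)\otimes_A\omega_A\to(\Ab_2/b)\otimes_{A_2}\omega_{A_2}$ is injective for
all non-zero $b\in\Ab$ dividing $p$. By (ii) and faithful flatness, $K^\sharp|K$
has this property.

\subsection{Henselian Series}
The ring $R=\Ab\{t\}$ is also the henselization of $\Ab[t]$ at $(\m,t)$. Put
$\Kb\{t\}=\Kb\otimes_{\Ab}R$. We use the following facts.

\smallskip
(S1) \emph{$R$ embeds in $\Ab[[t]]$. The coefficients of a non-zero
$\psi\in\Kb\{t\}$ have a least valuation $v(\psi)$. This defines a valuation,
and $R=\{\psi\mid v(\psi)\ge0\}$.}

Indeed, $R_{\m R}$ is ind-\'etale over the Gauss valuation ring, so it is a
valuation ring with value group $\Gb$. An element $w\notin\m R$ is a non-zero
divisor on $R/\m R\subset\kb[[t]]$. Hence it is a non-zero divisor on $R$ and
$R/wR$ is flat over $\Ab$, by \cite[11.3.7]{EGA} applied to \'etale
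neighbourhoods. So $R/aR\to R_{\m R}/aR_{\m R}$ is injective for all $a\in\Ab$.
Every non-zero element of $R$ therefore has the form $aw$ with $a\in\Ab$ and
$w\notin\m R$, which gives (S1).

\smallskip
(S2) \emph{If $(C,I)$ is a henselian pair over $\Ab$, elements of $I$ can be
substituted for the $t_i$. The implicit and inverse function theorems hold in
$R$.} This is the universal property of the henselization.

\smallskip
(S3) \emph{If $b\in\m$ divides $p$ and all partial derivatives of $\psi\in R$ lie
in $bR$, then $\psi$ is a $p$-th power modulo $bR$.}

Indeed, $R/b$ is ind-\'etale over $(\Ab/b)[t]$, and Frobenius is surjective on
$\Ab/b$. So the $t^m$ with $0\le m_i<p$ form a basis of $R/b$ over its subring of
$p$-th powers.

\subsection{Cyclic Extensions of Degree $p$}
Let $K$ be prepared. We treat both characteristics together, using the
polynomial of \cite{SOS}. In characteristic $p$, put $\eta=0$ and
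$\wp(Y)=Y^p-Y$. In characteristic $0$, put $\eta=\zeta-1$ and
$\wp(Y)=((1+\eta Y)^p-1)/\eta^p$. Let $e=v(\eta^p)=pv(p)/(p-1)\le\infty$. Define
\[
a\oplus b=a+b+\eta ab,\qquad \phi\boxplus\psi=\phi+\psi+\eta^p\phi\psi,\qquad
\phi\boxminus\psi=\frac{\phi-\psi}{1+\eta^p\psi}.
\]
Then $\wp(a\oplus b)=\wp(a)\boxplus\wp(b)$, and $\wp'(0)$ is a unit. If
$0\ne c\in A$ and $v(c^p)\le e$, then
\begin{equation}\label{wp}
c^p\wp(Y/c)\in Y^p+c^{p-1}A[Y],\qquad p\in c^{p-1}A .
\end{equation}
Let $M|K$ be finite. Artin-Schreier or Kummer theory identifies $\Hom(G_M,\F_p)$
with the group $\{\phi\in M\mid1+\eta^p\phi\ne0\}$, under $\boxplus$, modulo the
values of $\wp$. Here $\chi(\s)=1$ means $\s\alpha=\alpha\oplus1$, where
$\wp(\alpha)=\phi$. The next lemma is the familiar ``best $f$''.

\begin{lm}\label{best}
Let $M_1|M$ be defectless and cyclic of degree $p$, with generator $\s$. There
are $\alpha\in M_1$ and $c\in A$ such that $\s\alpha=\alpha\oplus1$, the elements
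$c\alpha$ and $1+\eta\alpha$ are units, and $B_{M_1}=B_M[c\alpha]$. We have
$\J_\s=c\Ab$ and $0<v(c^p)\le e$. The residue of $c^p\wp(\alpha)$ is not a $p$-th
power in the residue field of $M$.
\end{lm}
\begin{proof}
Since $B_{M_1}$ has a $B_M$-basis containing $1$, every element of $M_1$ has a
best approximation in $M$. In characteristic $p$, subtract from an Artin-Schreier
generator its best approximation. In characteristic $0$, take a unit $\beta$ with
$\s\beta=\zeta\beta$. Multiply it by a unit of $M$ so that $1$ is a best
approximation, and put $\alpha=(\beta-1)/\eta$. In both cases choose $c\in K$ with
$v(c)=-v(\alpha)$. Then the residue of $c\alpha$ generates the residue extension.
The rest follows from $\s(c\alpha)-c\alpha=c(1+\eta\alpha)$ and \eqref{wp}.
\end{proof}

\subsection{Exact Presentations}
Let $K$ be prepared. Differentiating $f(X(t))=gt$ shows that the Jacobian of $f$
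at $X(t)$ is invertible over $\Kb\{t\}$. In particular formal solutions with a
given constant term are unique. Boundedness by $\rho$ is clearly preserved by
conjugation, by composita, and by base change to a prepared field.

A presentation of $L$ is \emph{exact} if each $f_i$ lies in $A[X_1,\dots,X_i]$
and is monic in $X_i$, say of degree $d_i$, and if the $z^m$ with $0\le m_i<d_i$
form an $A$-basis of $B_L$. Then $B_L=A[X]/(f)$. A tower of defectless steps of
degree $p$ gives an exact presentation, by lifting the minimal polynomials of
successive generators.

\begin{lm}\label{exact}
If $L|K$ is bounded by $\rho$, then every exact presentation of $L$ is
$\rho$-split. If moreover $L|K$ is defectless, then every subextension is bounded
by $\rho$.
\end{lm}
\begin{proof}
Let $(f,z)$ be exact, and let $(\tilde f,\tilde z)$ be $\rho$-split with solution
$\tilde X$. Write $\tilde z=Z(z)$ and $\tilde f(Z(X))=Q(X)f(X)$, where $Z$ is a
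vector and $Q$ a matrix over $A[X]$. The algebra $C=\Ab\{t\}[X]/(f-gt)$ is finite
and free over $\Ab\{t\}$. By (S2) we can form $Y=\tilde X(Qt)$ over $C$, and
$\tilde f(Y)=gQt=\tilde f(Z)$.

Let $I\subset\Kb\otimes C$ be the ideal generated by the entries of $Z-Y$. The
Jacobian of $\tilde f$ at $Y$ is invertible, so Taylor's formula gives $I=I^2$.
Thus $(\Kb\otimes C)/I$ is a finite projective algebra over the domain
$\Kb\{t\}$. Its fibre at $t=0$ is the factor of $\Kb\otimes_KL$ given by the
embeddings that fix $\tilde z$, and there is only one. So this algebra is
$\Kb\{t\}$. The images of the $X_i$ in it are integral over $\Ab\{t\}$, hence lie
in $\Ab\{t\}$ by (S1). They form the required solution.

For the last assertion, use a tower through the subextension and set the
remaining $t_i$ equal to $0$.
\end{proof}

\section{Monogenic Fields}

\subsection{The Herbrand Function}

\begin{lm}\label{one}
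Let $K$ be prepared and $L|K$ finite separable, with $B_L=A[x]$. Let $F$ be the
minimal polynomial of $x$, and $D=v(F'(x))$. Let $j$ be the maximum of $v(x'-x)$
over the other roots $x'$ of $F$, with $j=0$ if $L=K$. Then $L|K$ is bounded by
$\rho$ if and only if $\rho\ge D+j$. In that case $v(X(t)-x)=\rho-D$, and this
value is attained by the linear coefficient.
\end{lm}
\begin{proof}
By Lemma \ref{exact}, we must solve $w\prod_{x'}(w+x-x')=gt$ with $w(0)=0$. If
$\rho\ge D+j$, rescale $w$ by an element of valuation $j$ and use (S2).
Conversely, let $w$ be a solution. By (S1),
$v(w)+\sum_{x'}\min(v(w),v(x-x'))=\rho$. The linear coefficient of $w$ is
$g/F'(x)$, so $v(w)\le\rho-D$. These force $v(w)\ge j$ and $v(w)=\rho-D$.
\end{proof}

If $K$ is monogenic and $L|K$ is finite, then $B_L=A[x]$ for every unit $x$ whose
residue is not a $p$-th power. If $L|K$ is Galois, then $j(\s)=v(\s x-x)$. For
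$\s\ne1$ we have $j(\s)\le e/p$, by Lemma \ref{best} applied to a power of $\s$.
The following is proved as in the classical theory.

\begin{pr}\label{herb}
Let $K$ be monogenic and $L|K$ Galois, with group $G$ of order $N$.
\begin{enumerate}[(i)]
\item $H=\cN(L|K)$, and the image of $G_K^{\rho+}$ in $G$ is
$\{\s\mid u(\s)>\rho\}$.
\item If $L|K$ is bounded by $(1+p/N)\rho$, this image is abelian and killed by
$p$.
\end{enumerate}
\end{pr}
\begin{proof}
(i) By Lemma \ref{one}, the least bound is $r'=\max_{\s\ne1}u(\s)$, and so
$H=\cN(L|K)$. Let $\Delta\subset G$ be normal. Then
$j(\bar\s)=\sum_{\kappa\in\Delta}j(\s\kappa)$ for $\bar\s\in G/\Delta$. This is
\cite[IV, \S1, Proposition 3]{Se}, whose proof uses only that the two valuation
rings have one generator over $A$. Choose $\s$ and $\tau$ with $j$ maximal in
their cosets. Then $j(\tau\kappa)=\min(j(\tau),j(\kappa))$, and likewise for
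$\s$. So
\[
\min(j(\bar\s),j(\bar\tau))=\sum_{\kappa\in\Delta}\min(j(\s),j(\tau\kappa)).
\]
Summing over $\bar\tau$ shows that $u(\bar\s)$ is the maximum of $u$ on
$\s\Delta$. Thus $L^\Delta$ is bounded by $\rho$ exactly when $\Delta$ contains
the normal subgroup $\{\s\mid u(\s)>\rho\}$.

(ii) Write $\s$ on $B_L$ as $1+aU$, with $a\in A$, $v(a)=j(\s)$ and $U$ an
$A$-linear endomorphism. This gives $j([\s,\tau])\ge j(\s)+j(\tau)$ and
$j(\s^p)\ge\min(pj(\s),j(\s)+v(p))\ge2j(\s)$. Suppose the conclusion fails, and
take $\s$ in the image with $j(\s)$ minimal. Then the subgroup
$\{\tau\mid j(\tau)\ge2j(\s)\}$ has at least $p$ elements. Hence
$r'\ge u(\s)+pj(\s)\ge(1+p/N)u(\s)>(1+p/N)\rho$, a contradiction.
\end{proof}

\subsection{Differential Forms and a Generic Base Change}

\begin{lm}\label{forms}
Let $K$ be prepared and defectless. Every finite subset of $\Omega^1_A/p$ lies in
the span of $dw_1,\dots,dw_m$, for some units $w_i$ with $p$-independent residues.
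If $K$ is monogenic and $w$ is a unit with $\bar w\notin k^p$, then
$\Omega^1_A/p$ is free over $A/p$ with basis $dw$.
\end{lm}
\begin{proof}
Let such units $w_1,\dots,w_m$ be given. Let $S\subset A$ be the subring
generated by them and all $p$-th powers, and let $a\in A$. The field
$K(w_1^{1/p},\dots,w_m^{1/p})$ is defectless, with valuation ring
$A_2=A[w_1^{1/p},\dots,w_m^{1/p}]$. So $a^{1/p}$ has a best approximation
$a_2\in A_2$. Choose $a'\in S$ with $a_2^p\equiv a'\bmod p$. Either
$a\equiv a'\bmod p$, or $a^{1/p}=a_2+by$, where $b\in A$, $v(b^p)<v(p)$, and $y$
is a unit whose residue is not in the residue field of $A_2$. In the second case
$w_{m+1}=(a-a')/b^p$ has residue $\bar y^p\notin k^p(\bar w_1,\dots,\bar w_m)$, and
$a\in S[w_{m+1}]$. This proves the first claim by induction.

If $K$ is monogenic, start with $w_1=w$. The second case cannot occur, so
$1,w,\dots,w^{p-1}$ span $A/p$ over its subring of $p$-th powers. They are
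independent, because $v(\sum a_i^pw^i)=\min v(a_i^p)$. The second claim follows.
\end{proof}

For a monogenic field we fix such a $w$. Let $\delta:A\to A/p$ be the derivation
with $\delta w=1$. It identifies $\cW(K)$ with $\Ab_{-r}/\Ab_{-r_0}$. The next
construction is a variant of those in \cite{B,X,Sa}.

\begin{pr}\label{generic}
A prepared defectless field $K$ has a monogenic extension $K'$, with the same
value group, such that $\kb\otimes_k\Omega^1_k\to\kb'\otimes_{k'}\Omega^1_{k'}$ is
injective. Such an extension is faithful on forms, and $G_{K'}\to G_K$ is
surjective.
\end{pr}
\begin{proof}
Let $(a_i)$ be a $p$-basis of $k$, and let $w$ and $U_i$ be indeterminates. Adjoin
to $k(w,U_i)$ all $p$-power roots of the $U_i$ and of the $a_i-U_iw$. Let $k'$ be
a separable closure of the result. Then $\{w\}$ is a $p$-basis of $k'$ and
$da_i=U_i\,dw$, which gives the injectivity. Take a valued extension of $K$ with
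the same value group and residue field $k'$, and let $K'$ be a maximal immediate
extension of it. A maximal field is henselian and defectless.

For $w_i$ as in Lemma \ref{forms}, the residues of the $\delta w_i$ are linearly
independent over $\kb$. So $\sum\lambda_i\delta w_i$, with $\lambda_i\in\Ab$, is
divisible by $b$ only if every $\lambda_i$ is. This is faithfulness on forms.
If $G_{K'}\to G_K$ were not surjective, $K'$ would contain an extension of $K$ of
degree $p$. Some $a\in k\setminus k^p$ would then be a $p$-th power in $k'$,
contradicting the injectivity.
\end{proof}

\section{Removing the Defect}

\subsection{Specialization}
Write $K\prec K_2$ if $K$ is existentially closed in the valued field $K_2$.
Equivalently, $K_2$ embeds over $K$ in an ultrapower of $K$. The relation is
transitive. It is preserved when $K_2$ is replaced by an intermediate field, and
by unions of chains and ultraproducts of such extensions.

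Let $K$ be prepared, and let $K_2$ be the strict henselization of a Gauss
extension of $K$ with weights in $v(K^\times)$. Then $K\prec K_2$. Indeed, $k$ is
infinite, so a suitable ultrapower of $K$ contains as many units with
algebraically independent residues over $k$ as we wish, and it is strictly
henselian. In particular $K\prec K^\sharp$.

Now let $K\prec K_2$ be prepared fields. The embedding of $K_2$ extends to an
embedding of $\Kb_2$ in the ultrapower of $\Kb$. After composing with an
automorphism of $\Kb$ over $K$, it is the identity on $\Kb$. Passing to a suitable
coordinate gives the following principle.

\smallskip
(Sp) \emph{A finitely generated $\Kb$-subalgebra of $\Kb_2$ has a
$\Kb$-homomorphism to $\Kb$ which preserves finitely many given weak or strict
inequalities of valuations, and which maps finitely many given elements of $K_2$
into $K$.}
\smallskip

This also applies to finitely many series and identities between them. The reason
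is that $\Ab_2\{t\}$ is the colimit of the henselizations of $S[t]$ along $(t)$,
where $S$ runs through the finitely generated $\Ab$-subalgebras of $\Ab_2$.

\begin{lm}\label{ec}
Let $K\prec K_2$ be prepared and $L|K$ finite.
\begin{enumerate}[(i)]
\item $[LK_2:K_2]=[L:K]$. If $L|K$ is defectless, so is $LK_2|K_2$.
\item If $L|K$ is separable and $\rho\in\Gb$, then $L|K$ is bounded by $\rho$ if
and only if $LK_2|K_2$ is.
\item $K_2|K$ is faithful on forms.
\end{enumerate}
\end{lm}
\begin{proof}
For (i), apply (Sp) to a linear relation between elements of $L$, or between their
residues. For (ii), take a $\rho$-split presentation over $K_2$. Apply (Sp) to the
coefficients of $f$, the coordinates of $z$ in a basis of $L|K$, the coefficients
expressing this basis as polynomials in $z$, and the series $X(t)$. For (iii), use
Lemma \ref{sharp}(iii). If an element vanishes in
$(\Ab_2/b)\otimes\Omega^1_{A_2}$, it does so by finitely many defining relations,
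and we specialize these.
\end{proof}

\subsection{Best Approximations After Base Change}

\begin{thm}\label{defect}
Every prepared field $K$ has a prepared defectless extension $K_1$ with
$K\prec K_1$.
\end{thm}

\begin{lm}\label{step}
Let $K$ be prepared, $E|K$ finite and defectless, and $E(\alpha)|E$ immediate of
degree $p$. Then there is a prepared $K_2$ with $K\prec K_2$ such that
$E(\alpha)K_2|K_2$ is defectless.
\end{lm}
\begin{proof}
\textbf{Step 1: A generic approximation of $\alpha$.}
Let $b_1,\dots,b_n$ be an $A$-basis of $B_E$, and use it to identify $E$ with
$K^n$. For indeterminates $C=(C_1,\dots,C_n)$, put $c=\sum C_ib_i$. For $a\in E$,
choose $\pi_a\in K$ with $v(\pi_a)=v(\alpha-a)$. These values have no maximum,
because $E(\alpha)|E$ is immediate. Let $v_a$ be the Gauss valuation on $\Kb(C)$ in
the variables $\xi=(C-a)/\pi_a$. Then $v_a(c-\alpha)=v(\pi_a)$.

Choose an ultrafilter on $E$ containing all the sets
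$\{a\mid v(\pi_a)>v(\pi_{a_0})\}$. Let $v_\infty$ be the valuation on $\Kb(C)$
induced by the ultraproduct of the $v_a$, and put $K_2=(K(C),v_\infty)^\sharp$. Let
$K^\dagger$ be the ultraproduct of the strict henselizations of the $(K(C),v_a)$.
Then $K\prec K^\dagger\prec(K^\dagger)^\sharp$, and the last field contains $K_2$.
So $K\prec K_2$.

\textbf{Step 2: $c$ is a best approximation of $\alpha$ in $(E(C),v_\infty)$.}
Otherwise there are $U\in E[C]$ and $0\ne Q\in K[C]$ such that, for almost all $a$,
\begin{equation}\label{better}
v_a(U-\alpha Q)>v_a(Q)+v(\pi_a).
\end{equation}
Expand $Q$ in the variables $\xi$. Among the monomials whose coefficient has least
valuation, let $\xi^m$ have the largest total degree. We may assume that $m$ is
the same for almost all $a$. Apply to $U$ and $Q$ the $m$-th divided derivative in
$C$. This lowers $v_a(Q)$ by exactly $|m|v(\pi_a)$, and $v_a(U-\alpha Q)$ by at
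most that much. So \eqref{better} still holds, and now
$Q/Q(a)\equiv1\bmod\m[\xi]$. Therefore
\[
\frac{cQ-U}{\pi_aQ(a)}\equiv\frac{c-\alpha}{\pi_a}
=\frac{a-\alpha}{\pi_a}+\sum_i\xi_ib_i\pmod{\m[\xi]} .
\]
The left side is thus $\sum G_i(\xi)b_i$, where $G_i\in A[\xi]$ and $G_i-\xi_i$ is
constant modulo $\m$. By Hensel's lemma, the equation $cQ=U$ has exactly one
solution in the ball $a+\pi_aB_E$. These balls are nested, so the solution does
not depend on $a$. It is then a best approximation of $\alpha$ in $E$, a
contradiction.

\textbf{Step 3: The residue extension.}
Let $\gamma=v_\infty(c-\alpha)$, and let $y$ be the residue of
$(c-\alpha)/T_\gamma$. Every conjugate $\alpha'$ of $\alpha$ over $E$ satisfies
$v(\alpha-\alpha')\ge v(\pi_a)$ for all $a$, and hence the strict inequality for
all $a$. Evaluating the minimal polynomial of $\alpha$ at $c$, we see that $y^p$
lies in the residue field of $E(C)(T)$.

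The element $y$ itself does not lie there. Otherwise
$v((c-\alpha)Q-U)>v(Q)+\gamma$ for some $U,Q\in E(C)[T]$. The coefficients of a
monomial at which $v(Q)$ is attained would then contradict Step 2. The residue
field of $EK_2$ is separable over that of $E(C)(T)$, so it does not contain $y$
either. Thus $E(\alpha)K_2|EK_2$ is defectless, and Lemma \ref{ec}(i) concludes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{defect}]
Applying Lemma \ref{step} along a tower, we make any given finite extension of $K$
defectless. By Lemma \ref{ec}(i), it stays so after further steps. Transfinite
induction gives a prepared $K^{(1)}$, with $K\prec K^{(1)}$, over which all finite
extensions of $K$ become defectless. Repeat this with $K^{(1)}$, and so on, and put
$K_1=\bigcup_iK^{(i)}$. Every finite extension of $K_1$ comes from some $K^{(i)}$.
\end{proof}

\section{Steps of Degree $p$ over a Bounded Extension}

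In this section $K$ is prepared.

\subsection{Small Results on Series}
For $0\le s\le e$, let
$\cF_s=\{\psi\in\Kb\{t\}\mid\psi(0)=0,\ v(\psi)\ge-s\}$. This is a group under
$\boxplus$, since $1+\eta^p\psi$ is a unit of $\Ab\{t\}$. Write $\psi\sim\psi'$ if
$\psi=\psi'\boxplus\wp(w)$ for some $w\in\Kb\{t\}$ with $w(0)=0$.

\begin{lm}\label{lin}
\begin{enumerate}[(i)]
\item If $\psi\sim\psi'$ in $\cF_s$, their linear coefficients agree modulo
$\Ab_{-s/p}$.
\item Every $\psi\in\cF_0$ satisfies $\psi\sim0$. Conversely, if $\psi\in\cF_e$,
$\psi\sim0$ and $v(\psi)$ is attained by a linear coefficient, then
$\psi\in\cF_0$.
\item For $\psi,\nu\in\cF_e$, we have $\psi+\nu=\psi\boxplus\nu'$, where $\nu'$ is
a unit multiple of $\nu$ with the same linear part.
\end{enumerate}
\end{lm}
\begin{proof}
If $v(\wp(w))\ge-s$, then $v(w)\ge-s/p$. As $\wp'(0)$ is a unit, this gives (i).
Part (ii) follows from (S2) and (i). In (iii), take $\nu'=\nu/(1+\eta^p\psi)$.
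\end{proof}

Let $\mathbb K$ be an algebraic closure of the fraction field of $\Ab\{t\}$, with
an extension of the valuation (S1), and let $\mathbb O$ be its valuation ring. For
$\pi\in A$, Taylor expansion defines a homomorphism
$\Ab\{t\}\to\mathbb O\{\tau\}$, $\psi\mapsto\psi(t+\pi\tau)$. It exists because
$\Ab\{t\}$ is ind-\'etale over $\Ab[t]$ and $\mathbb O\{\tau\}$ is henselian along
$(\tau)$. Put $\nabla\psi=\psi(t+\pi\tau)\boxminus\psi(t)\in\mathbb K\{\tau\}$.
The operator $\nabla$ respects $\boxplus$ and $\sim$.

\begin{lm}\label{reduce}
Let $\ep=v(\pi)$ with $0<\ep\le e$. Let $\psi\in\cF_s$, where $s\le m\ep$ for some
integer $m$. If $\nabla\psi\sim0$ over $\mathbb K$, then $\psi$ is equivalent to an
element of $\cF_\ep$.
\end{lm}
\begin{proof}
Assume $s>\ep$. It is enough to replace $s$ by $s_1=\max(\ep,s/2)$, since finitely
many such steps reach $\ep$. Put $-s'=\min_iv(\partial\psi/\partial t_i)$. The
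linear part of $\nabla\psi$ has valuation $\ep-s'$, and the other terms have
valuation at least $2\ep-s$. If $s'>\ep$, Lemma \ref{lin}(i) gives
$s'-\ep\le\max(s'-\ep,\,s-2\ep)/p$. Then $s>2\ep$ and
$s'\le\ep+(s-2\ep)/p\le s/2$. So $s'\le s_1$ in all cases.

Choose $c,b\in A$ with $v(c^p)=s$ and $v(b)=s-s_1$. Then $v(b)\le s/2$, so $b$
divides $c^{p-1}$ and $p$. By (S3), $c^p\psi\equiv w^p\bmod b$ for some
$w\in\Ab\{t\}$, and we may take $w(0)=0$. By \eqref{wp},
$\psi\boxminus\wp(w/c)\in\cF_{s_1}$.
\end{proof}

\subsection{The Series of a Step}

\begin{notn}\label{notn}
Let $K$ be defectless, $M|K$ bounded by $\rho$, and $M_1|M$ cyclic of degree $p$.
Take an exact presentation of $M$ in $n-1$ variables. Let $X(t)$ be its solution
of $f(X)=gt$, where $v(g)=\rho$. Take $\alpha$ and $c$ as in Lemma \ref{best}. Put
$\phi=\wp(\alpha)$ and $s=v(c^p)$. Choose $\Phi\in c^{-p}A[X_1,\dots,X_{n-1}]$ with
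$\Phi(z)=\phi$, and put
\[
\psi_0=\Phi(X(t))\boxminus\phi\in\cF_s .
\]
Adding $z_n=c\alpha$ and $f_n=c^p(\wp(X_n/c)-\Phi)$ gives an exact presentation of
$M_1$.
\end{notn}

\begin{lm}\label{crit}
Let $0\ne\pi\in A$ and $\rho'=\rho+v(\pi)$. Then $M_1|K$ is bounded by $\rho'$ if
and only if $\rho'\ge s$ and $\psi_0(\pi t)\sim0$.
\end{lm}
\begin{proof}
We use Lemma \ref{exact}. The first $n-1$ equations are solved by $X(\pi t)$. With
$X_n=c(\alpha\oplus w)$, the last one becomes
\[
\wp(w)=\psi_0(\pi t)+\frac{g\pi\,t_n}{c^p(1+\eta^p\phi)} .
\]
Any solution $X_n\in\Kb\{t,t_n\}$ is integral, since $f_n$ is monic. If there is a
solution, then setting $t=0$ gives $\rho'\ge s$, by Lemma \ref{lin}(ii). If
$\rho'\ge s$, the second term can be dropped, by Lemma \ref{lin}(ii) and (iii).
\end{proof}

The next proof moves a local solution from $z$ to a generic point. The idea is
related to the generic translations of \cite{Sa}.

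\begin{pr}\label{key}
Suppose that $M_1|K$ is bounded by $r=\rho+\ep$, where $0<\ep\le e$ and $s\le m\ep$
for some integer $m$. Then $\psi_0$ is equivalent to an element of $\cF_\ep$.
\end{pr}
\begin{proof}
Let $v(\pi)=\ep$ and $h=g\pi$. By Lemma \ref{reduce}, it suffices to show
$\nabla\psi_0\sim0$. Here $(f,z)$ denotes the presentation of $M_1$.

\textbf{Step 1: Size of the solution.}
Let $z+y(\tau)$ solve $f=h\tau$. For $i<n$ we have $y_i=X_i(\pi\tau)-z_i$, which is
divisible by $\pi$. So $\pi$ divides
\[
f_n(z_1,\dots,z_{n-1},z_n+y_n)=\prod_{i=0}^{p-1}(y_n+z_n-\s^iz_n).
\]
This product has valuation $v(y_n)+(p-1)\min(v(y_n),v(c))$. Hence $\pi$ divides
both $y_n^p$ and $c^{p-1}y_n$.

\textbf{Step 2: An approximate translation.}
The coefficients of $y_i$ lie in $B_{M_1}$, by uniqueness of the formal solution.
Write $y_i=\sum_\mu z^\mu y_{i\mu}$ in the monomial basis, with
$y_{i\mu}\in A[[\tau]]$. Each $y_{i\mu}$ is a $\Kb$-linear combination of
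conjugates of $y_i$. So $y_{i\mu}\in\Ab\{\tau\}$, and $v(y_{i\mu})\ge v(y_i)$. Put
$W_i(X,\tau)=\sum_\mu X^\mu y_{i\mu}(\tau)$.

By Step 1 and \eqref{wp}, the polynomials $f_i(X+W)-f_i(X)-h\tau_i$ lie in
$\pi\Ab\{\tau\}[X]$. They vanish at $\tau=0$. The coefficient of each monomial in
$\tau$ is an element of $A[X]$ vanishing at $z$. So division by $f_n,\dots,f_1$
leaves no remainder, and we get
\begin{equation}\label{transl}
f(X+W)=f(X)+h\tau+\pi Q(X,\tau)f(X),
\end{equation}
where $Q$ is a matrix over $\Ab\{\tau\}[X]$ with $Q(X,0)=0$.

\textbf{Step 3: The generic point.}
Choose $x\in\mathbb O$ with $f_n(X(t),x)=0$, and put $X^\circ=(X(t),x)$. Then
$f(X^\circ)=(gt,0)$. By \eqref{transl},
\[
f(X^\circ+W(X^\circ,\tau))=(gt,0)+h\tau',\qquad
\tau'=\tau+Q(X^\circ,\tau)\cdot(t,0).
\]
The Jacobian of $\tau\mapsto\tau'$ at $0$ has entries in the finite
$\Ab\{t\}$-algebra $\Ab\{t\}[x]$, and it is the identity modulo $(t)$. So it is
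invertible over $\mathbb O$. By (S2), the system $f=(gt+h\tau,0)$ has a solution
over $\mathbb O\{\tau_1,\dots,\tau_{n-1}\}$ with constant term $X^\circ$. By
uniqueness, its first $n-1$ entries are $X(t+\pi\tau)$. If $x(\tau)$ is the last
entry, then
\[
\nabla\psi_0=\wp(x(\tau)/c)\boxminus\wp(x/c)
=\wp\Big(\frac{x(\tau)-x}{c+\eta x}\Big)\sim0 .\qedhere
\]
\end{proof}

\subsection{Charts and Their Differential Forms}
Fix $0\le\rho<r$ with $\ep=r-\rho\le e$. This is the condition $r-r_0\le v(p)$.
Choose $g,q\in A$ with $v(g)=\rho$ and $v(q^p)=\min(r,e)$. Call $\phi\in M$
\emph{admissible} if $q^p\phi\in B_M$ and $1+\eta^p\phi$ is a unit. The admissible
elements form a group under $\boxplus$. In the next definition $K$ may have
defect.

\begin{defn}\label{chart}
A \emph{chart} for a character $\chi:G_M\to\F_p$ consists of
\begin{itemize}
\item a $\rho$-split presentation $(f,z)$ of $M|K$, with solution $X(t)$;
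\item a polynomial $\Phi\in q^{-p}A[X]$ such that $\phi=\Phi(z)$ is admissible and
represents $\chi$;
\item a series $\psi\in\cF_\ep$ with $\psi\sim\Phi(X(t))\boxminus\phi$.
\end{itemize}
Write the linear part of $\psi$ as $g\sum\lambda_it_i$, so that
$v(\lambda_i)\ge-r$. With $d\Phi=q^{-p}\otimes d(q^p\Phi)$, the \emph{form} of the
chart is
\[
\theta=\frac{(d\Phi)(z)}{1+\eta^p\phi}-\sum_i\lambda_i\,(df_i)(z)\in\cW(K).
\]
\end{defn}

A chart remains a chart after base change to a prepared field, and its form is
mapped to the new form. Under the hypotheses of Proposition \ref{key}, the data of
Notation \ref{notn} extend to a chart, because $s\le r$ by Lemma \ref{crit}.

\begin{pr}\label{compare}
Let $K$ be monogenic and $M|K$ bounded by $\rho$.
\begin{enumerate}[(i)]
\item If $\chi_1$, $\chi_2$ and $\chi_1+\chi_2$ have charts with forms $\theta_1$,
$\theta_2$ and $\theta_3$, then $\theta_3=\theta_1+\theta_2$. In particular the
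form depends only on the character.
\item Let $\chi,M_1,\s,y,x,F$ be as in Theorem \ref{rsw}(b), with no assumption on
$r$. Put $r_\chi=v(F'(x)\Nm(\s y-y))$. For $\rho'\ge\rho$, the extension $M_1|K$ is
bounded by $\rho'$ if and only if $\rho'\ge r_\chi$. If $r\ge r_\chi$, then $\chi$
has a chart whose form is the right side of \eqref{formula}. Moreover
$(\delta F)(x)$ is a unit.
\end{enumerate}
\end{pr}
\begin{proof}
(i) Lift $\delta$ to a map of sets $A\to A$. Let $\tau$ be a single variable, and
let $\mathfrak n=(g\tau^2,gp\tau)\subset\Ab\{\tau\}$. Write $B_M=A[x]$, with
minimal polynomial $F$. By Lemma \ref{exact}, there is $x(\tau)\in\Ab\{\tau\}$ with
$x(0)=x$ and $F(x(\tau))=-g(\delta F)(x)\tau$. The rule
\[
U(x)\longmapsto U(x(\tau))+g\tau(\delta U)(x)\qquad(U\in A[X])
\]
defines a ring homomorphism $B_M\to\Ab\{\tau\}/\mathfrak n$. Let $b^*$ denote a lift
of the image of $b$. Then
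\begin{equation}\label{star}
U(b_1,\dots,b_l)^*\equiv U(b_1^*,\dots,b_l^*)+g\tau(\delta U)(b_1,\dots,b_l)
\pmod{\mathfrak n}
\end{equation}
for every polynomial $U$ over $A$. For admissible $\phi$, put
$\phi^*=q^{-p}(q^p\phi)^*$.

Call $\nu\in\cF_\ep$ \emph{negligible} if its linear coefficient lies in
$\Ab_{-\ep/p}$. The negligible series form an $\Ab\{\tau\}$-module containing
$q^{-p}\mathfrak n$ and $gq^{-1}\tau$. By Lemma \ref{lin}(iii), its cosets for $+$
and for $\boxplus$ coincide. Let $[\phi]$ be the class of $\phi^*\boxminus\phi$ in
$\cF_e$ modulo $\sim$ and negligible series.

Since $\delta((\eta/q)^p)\in pA$, formula \eqref{star} gives
$[\phi_1\boxplus\phi_2]=[\phi_1]\boxplus[\phi_2]$. Suppose that $\wp(b)$ is
admissible, with $b\in M$. Then $qb\in B_M$. By \eqref{wp} and Lemma
\ref{sharp}(iii), $\delta$ maps the coefficients of $q^p\wp(Y/q)$ into $q^{p-1}A$.
So $\wp(b)^*-\wp((qb)^*/q)$ is negligible, and $[\wp(b)]=0$. Thus $[\phi]$ depends
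only on the character of $\phi$, and it does so additively.

Now take a chart. By \eqref{star}, $t(\tau)=f(z^*)/g$ has entries in
$\tau\Ab\{\tau\}$, with linear coefficients $-(\delta f_i)(z)$ modulo $p$. By
uniqueness, $z^*=X(t(\tau))$. Applying \eqref{star} to $q^p\Phi$, we see that
$[\phi]$ is the class of
\[
\psi(t(\tau))\boxplus\frac{g\tau(\delta\Phi)(z)}{1+\eta^p\phi}\in\cF_\ep .
\]
The linear coefficient of this series is $g\,\delta(\theta)$ modulo
$\Ab_{-\ep/p}$. By Lemma \ref{lin}(i), it is determined by the class, and it is
additive. This proves (i).

(ii) The residue $\bar x=\bar y^p$ is not a $p$-th power in the residue field of
$M$. So $B_M=A[x]$, and $F$ reduces to $X^{[M:K]}-a$ with $a\notin k^p$. Hence
$(\delta F)(x)$ is a unit. Put $D=v(F'(x))$. With $c,\alpha,\phi,s$ as in Notation
\ref{notn}, we have $v(\s y-y)=v(c)$, so $r_\chi=D+s$.

The different of $M_1|M$ is $(c^{p-1})$, so traces of integral elements lie in
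$c^{p-1}B_M$. Since $\Nm(a+b)-\Nm(a)-\Nm(b)$ is such a trace, the norm induces a
ring homomorphism $B_{M_1}\to B_M/c^{p-1}$. Write $c\alpha=U(y)$ with $U\in A[X]$.
Let $U^{(p)}$ be obtained by raising the coefficients of $U$ to the $p$-th power.
With the sign $\pm=(-1)^{p+1}$, we have
$\pm c^p\phi=\Nm(c\alpha)\equiv U^{(p)}(x)\bmod c^{p-1}$. So in Notation
\ref{notn}, for the presentation $(F,x)$, we can choose $\Phi$ with
\[
\pm c^p\Phi\equiv U^{(p)}\pmod{c^{p-1}A[X]} .
\]
Next, $c(1+\eta\alpha)=\s(c\alpha)-c\alpha=(\s y-y)(U'(y)+cb)$ with
$b\in B_{M_1}$. Taking norms gives
\begin{equation}\label{norm}
\frac{c^p(1+\eta^p\phi)}{\Nm(\s y-y)}\equiv c^p\Phi'(x)\pmod{c^{p-1}} .
\end{equation}
In particular $c^p\Phi'(x)$ is a unit. By Lemma \ref{one},
$v(\psi_0)=\rho-r_\chi$, and this is attained by the linear coefficient. The
criterion for boundedness now follows from Lemmas \ref{crit} and \ref{lin}(ii).

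If $r\ge r_\chi$, then $\psi=\psi_0$ gives a chart, with
$\lambda=\Phi'(x)/((1+\eta^p\phi)F'(x))$. By \eqref{norm}, $\lambda$ is congruent to
$1/(F'(x)\Nm(\s y-y))$ modulo $\Ab_{-D-s/p}$. Also $(d\Phi)(x)$ comes from
$\Ab_{-s/p}\otimes\omega_A$. Since $D\le\rho$ and $D+s\le r$, we have
$D+s/p\le r_0$. So both errors vanish in $\cW(K)$.
\end{proof}

\section{Proof of Theorem \ref{hn}}

\subsection{The Defectless Case}

\begin{pr}\label{main}
Let $K$ be prepared and defectless, and $K'$ as in Proposition \ref{generic}. Then a
finite Galois extension $L|K$ and $LK'|K'$ have the same bounds.
\end{pr}
\begin{proof}
We use induction on $N=[L:K]$, and assume $N>1$. The two extensions have the same
Galois group. Let $r'>0$ be the least bound of $LK'|K'$. We must show that it
bounds $L|K$.

Put $\rho=r'N/(N+p)$. By Proposition \ref{herb}, the subgroup
$\{\s\mid u(\s)>\rho\}$ is non-trivial, normal and elementary abelian. Its fixed
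field $M$ is bounded by $\rho$ over $K'$, hence over $K$ by induction. The field
$L$ is a compositum of extensions $M_1|M$ of degree $p$. So it is enough to show
that each $M_1|K$ is bounded by $r'$. We use Notation \ref{notn}, with a
presentation of $M$ coming from a tower of steps of degree $p$.

By Lemma \ref{crit}, $M_1|K$ is bounded by $\rho+s$. Let $r$ be any bound with
$r'<r\le\rho+s$, and put $\ep=r-\rho$. Then $\ep\le s\le e$. Also $r\ge s$, and so
$\ep\ge pr/(N+p)\ge s/(N+1)$.

\smallskip
\noindent\textbf{Claim:} $r_1=\max(r',\,r-\ep/2)$ is again a bound of $M_1|K$.
\smallskip

Each use of the claim either reaches $r'$ or lowers $r$ by at least $s/(2N+2)$. So
the claim implies the proposition.

\smallskip
\noindent\textbf{Proof of Claim:}
Proposition \ref{key} gives a chart, with series $\psi$, coefficients $\lambda_i$
and form $\theta$. Note that $r_1\ge r_0$. For $i<n$, put
\[
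\omega_i=(df_i)(z)+\sum_{l<n}\frac{\partial f_i}{\partial X_l}(z)\,dX_l
\ \in\ (\Ab\otimes\Omega^1_A)\oplus\bigoplus_{l<n}\Ab\,dX_l .
\]
Define $\omega_n$ in the same way from $c^p\Phi$, and put
$\lambda_n=-c^{-p}(1+\eta^p\phi)^{-1}$.

The images $\bar\omega_i$ in $(\kb\otimes\Omega^1_k)\oplus\kb^{\,n-1}$ are linearly
independent. Indeed, we may take $f_i\equiv X_i^p-U_i(X_1,\dots,X_{i-1})$ modulo
$\m$. So $\bar\omega_i$ involves only the $dX_l$ with $l<i$. Map these to
$d\bar z_l$ in $\kb\otimes\Omega^1_{k(\bar z_1,\dots,\bar z_{i-1})}$. Then
$\bar\omega_1,\dots,\bar\omega_{i-1}$ go to $0$, while $\bar\omega_i$ goes to
$\pm d(\bar z_i^p)\ne0$. This holds for $i=n$ too.

Consider $\Theta=-\sum_{i\le n}\lambda_i\omega_i$. Its first component represents
$\theta$. Since $M_1K'|K'$ is bounded by $r'$, Proposition \ref{compare} over $K'$
shows that $\delta(\theta)$ has valuation at least $-r_1$.

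For the other components, substitute $t(\xi)=f(z+g\xi)/g$, where $(f,z)$ is the
presentation of $M$. Then $X(t(\xi))=z+g\xi$, and so
\[
\psi(t(\xi))\sim\Phi(z+g\xi)\boxminus\phi .
\]
Both sides lie in $\cF_\ep$, because $s\le r$. By Lemma \ref{lin}(i), the
coefficients of the $dX_l$ in $\Theta$ have valuation at least $-r_0\ge-r_1$.

Suppose that some $v(\lambda_i)<-r_1$. Divide $\Theta$ by a $\lambda_i$ of least
valuation and reduce modulo $\m$. Since $\delta$ is injective on
$\kb\otimes\Omega^1_k$, we get a non-trivial relation between the $\bar\omega_i$,
which is impossible. So $v(\lambda_i)\ge-r_1$ for all $i\le n$. For $i=n$ this says
$s\le r_1$. Finally, let $v(\pi)=r_1-\rho\ge\ep/2$. Then the linear and the higher
terms of $\psi(\pi t)$ are all integral, so $\psi_0(\pi t)\sim0$. Lemma \ref{crit}
gives the claim.
\end{proof}

\subsection{The General Case}
For arbitrary $K$, Theorem \ref{defect} and Proposition \ref{generic} give
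\begin{equation}\label{tower}
K\subset K^\sharp\prec K_1\subset K' .
\end{equation}
Each step is faithful on forms. By Lemmas \ref{sharp} and \ref{ec} and Proposition
\ref{generic}, we have $\Gal(LK'|K')=P$.

Let $M|K$ be finite separable and $\rho\in\Gb$. By Lemma \ref{ec}, $M|K$ is bounded
by $\rho$ if and only if $MK_1|K_1$ is. Over $K_1$ and over $K'$ we may pass to the
Galois closure, by Lemma \ref{exact}. So by Proposition \ref{main}, $M|K$ is bounded
by $\rho$ if and only if $MK'|K'$ is. It follows that $G_K^{\rho+}$ is the image of
$G_{K'}^{\rho+}$, and that $M|K$ is bounded by $\rho$ exactly when $G_K^{\rho+}$
fixes $M$. Proposition \ref{herb}(i) now gives the first two assertions of Theorem
\ref{hn}.

Boundedness is preserved by every extension $K\subset K''$, because $K^\sharp$
embeds in $(K'')^\sharp$. This gives the last assertion. \qed

\begin{proof}[Proof of Corollary \ref{bounds}]
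The ideals $\J_\s$ can only grow under base change. So
$\J^N\subset\Ab\cap\cN(LK'|K')=H$.

For the other inclusion we may assume that $K$ is prepared, by Lemma
\ref{sharp}(i). Since $\J_{\s^i}\subset\J_\s$, we have $\J=\J_\s$ for some $\s$ of
order $p$. Let $0\ne h\in H$. Then $LK_1$ is bounded by $v(h)$ over the fixed field
of $\s$. By Lemmas \ref{best} and \ref{one}, there is a unit $x$ of $LK_1$ with
$pv(\s x-x)\le v(h)$. By (Sp), there is such a unit in $L$. Thus $h\in\J^p$.
\end{proof}

\section{Proof of Theorem \ref{rsw}}

Let $K'$ be as in \eqref{tower}. The map $\cW(K)\to\cW(K')$ is injective. Every
character of $G_K^{\rho+}$ extends to $G_M$ for some finite $M|K$ bounded by $\rho$,
and the same holds over $K'$. So (a) and (b) imply uniqueness.

\subsection{Prepared Fields}
Let $K$ be prepared, and let $\chi$ be a character of $G_K^{\rho+}/G_K^{r+}$. By a
chart for $\chi$ we mean a chart for some extension of $\chi$ to some $G_M$ as above.

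\textbf{Charts exist.} We may assume $\chi\ne0$. Extend $\chi$ to $G_M$. It cuts
out an extension $M_1|M$, and $M_1|K$ is bounded by $r$.

Suppose first that $r\le m\ep$ for some integer $m$. Proposition \ref{key} gives a
chart over $K_1$. Its element $\phi$ has the form $\phi_0\boxplus\wp(b)$, where
$\phi_0\in M$ represents $\chi$ and $b\in MK_1$. Apply (Sp) as in Lemma
\ref{ec}(ii), adding to the data $\Phi$, $b$, $\psi$ and the series that realizes
the equivalence $\sim$. This gives a chart over $K$.

Now suppose that $m\ep<r$ for all integers $m$. Let $L|K$ be the Galois closure of
$M_1$, of degree $N$. It is bounded by $r$ and not by $\rho$. Since
$u(\s)\le Ne/p$ for $\s\neq1$, we have $\rho<Ne/p$. Put $\ep_1=\rho/(2N)$ and
$\rho_1=r-\ep_1$. Then
\[
\ep<\ep_1\le e,\qquad r\le4N\ep_1,\qquad r\le(1+p/N)\rho_1 .
\]
By Theorem \ref{hn} and Proposition \ref{herb}(ii), the image of $G_K^{\rho_1+}$ in
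$\Gal(L|K)$ is elementary abelian. So $\chi$ extends to
$G_K^{\rho_1+}/G_K^{r+}$. The first case gives a chart for the pair $(\rho_1,r)$.
Rescaling $t$ turns it into a chart for $(\rho,r)$.

\textbf{Definition of $\rsw$.} Let $\rsw(\chi)$ be the form of any chart for $\chi$.
Appending a $\rho$-split presentation of a larger field does not change the form.
So, given charts for $\chi_1$, $\chi_2$ and $\chi_1+\chi_2$, we may assume that they
have the same $M$ and that the three characters already add up on $G_M$. Apply
Proposition \ref{compare}(i) over $K'$ and the injectivity of $\cW(K)\to\cW(K')$.
This shows that $\rsw$ is well defined and additive. Property (a) holds for prepared
fields because charts are stable under base change. Property (b) is Proposition
\ref{compare}(ii).

\subsection{Descent from $K^\sharp$}
Let $K$ be arbitrary, and let $\theta\in\cW(K^\sharp)$ be the value of $\rsw$ on the
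restriction of $\chi$. We show that $\theta$ comes from $\cW(K)$.

Let $K^{\sharp\sharp}$ be defined like $K^\sharp$, but with two families of
variables $T$ and $T'$. Write $\Ab^\sharp$ and $\Ab^{\sharp\sharp}$ for the
valuation rings of the algebraic closures. There are two valued embeddings
$i_1,i_2$ of these algebraic closures over $\Kb$, which send $T$ to $T$ and to $T'$
respectively and carry $K^\sharp$ into $K^{\sharp\sharp}$. By the prepared case,
$i_1\theta=i_2\theta$. Lemma \ref{sharp}(ii) holds for $K^{\sharp\sharp}$ with the
same proof. Comparing the coefficients of the $\dl T_\gamma$ gives
$\theta\in\Ab^\sharp\otimes_{\Ab}\cW(K)$. It remains to see that
\[
0\to\Ab\to\Ab^\sharp\xrightarrow{\,i_1-i_2\,}\Ab^{\sharp\sharp}
\]
is exact after tensoring with any $\Ab$-module.

Let $b\in\Ab^\sharp\setminus\Ab$. It is algebraic over a Gauss extension of $\Kb$ in
finitely many variables. By Abhyankar's inequality over $\Kb(b)$, the residue field
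of $\Kb(b)$ is transcendental over $\kb$. Rational functions in $b$ are products of
linear factors and their inverses. So $b=a+cw$, where $a,c\in\Ab$ and $w$ is a unit
with transcendental residue. The residues of $i_1w$ and $i_2w$ are algebraically
independent over $\kb$, so $v(i_1b-i_2b)=v(c)$. Hence the sequence is exact.
Moreover, if $c'\in\Ab$ divides $i_1b-i_2b$, the quotient is the image of $cw/c'$.
So the cokernel of $i_1-i_2$ is torsion free, and so is $\Ab^\sharp/\Ab$. Both are
therefore flat, which proves the assertion.

We define $\rsw(\chi)=\theta\in\cW(K)$. For prepared $K$ this agrees with the
earlier definition. For an extension $K\subset K_2$, property (a) follows from the
case $K^\sharp\subset K_2^\sharp$ and the injectivity of
$\cW(K_2)\to\cW(K_2^\sharp)$.

\subsection{Properties (i) and (ii)}
Both conditions in (i) can be tested over $K'$. Indeed, $G_K^{\rho'+}$ is the image
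of $G_{K'}^{\rho'+}$, and $K'|K$ is faithful on forms. Over $K'$, both conditions
say that $\rho'\ge r_\chi$, by Proposition \ref{compare}(ii). For (ii), use the
chart over $K^\sharp$ with $M=K^\sharp$, no variables, $\Phi=f$ and $\psi=0$. \qed

\subsection{Consequences}\label{cons}
In Proposition \ref{compare}(ii) we have $r_\chi=D+s\le\rho+e$. So in characteristic
$0$, every character $G_K^{\rho+}\to\F_p$ vanishes on $G_K^{(\rho+e)+}$. Thus the
condition $r-r_0\le v(p)$ excludes no character.

\begin{cor}\label{detect}
Let $L|K$ be finite Galois with $H\ne H^2$. There are $\rho<r$ as in Theorem
\ref{rsw} with $\Ab_r\subset H\subsetneq\Ab_{r_0}$ and with the following property.
Let $\Delta$ be the image of $G_K^{\rho+}$ in $\Gal(L|K)$, and let
$r_0\le v(h)\le r$. Then $h\in H$ if and only if $\rsw(\chi)$ comes from
$h^{-1}\Ab\otimes\omega_A$ for all $\chi\in\Hom(\Delta,\F_p)$.
\end{cor}
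\begin{proof}
Let $N=|P|$. As $H\ne H^2$, there is a bound whose half is not a bound. So there is
a bound $r$ such that $r(N+1)/(N+p)$ is not a bound. We may assume $r\le Ne/p$, since
$Ne/p$ is a bound when it is finite. Put $\rho=rN/(N+p)$. Then
$r_0=r(N+1)/(N+p)$ and $r-\rho\le e$. The group $\Delta$ is elementary abelian by
Proposition \ref{herb}(ii). Now apply Theorem \ref{rsw}(i).
\end{proof}

\section{Appendix: Examples}

\begin{ex}[\textbf{The base change is needed}]\label{ex1}
Let $K$ be prepared of characteristic $p$, and let $0\ne\pi\in A\cap\m$. Let $a,b$ be
units with $p$-independent residues. Define $L_1$ and $L_2$ by
\[
L_1:\ x^p-\pi^{p-1}x=a,\quad y^p-\pi^{p-1}y=b;\qquad\quad
L_2:\ z^{p^2}-\pi^{p^2-1}z=a .
\]
Both have Galois group $(\mathbb Z/p)^2$. Their valuation rings are $A[x,y]$ and
$A[z]$, so in both cases $\J_\s=(\pi)$ for all $\s\ne1$. By Lemmas \ref{exact} and
\ref{one}, $H=(\pi^p)$ for $L_1$ and $H=(\pi^{p^2})$ for $L_2$. Thus both bounds of
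Corollary \ref{bounds} are attained.
\end{ex}

\begin{ex}[\textbf{Idempotent conductors}]
Let $K$ be the perfect closure of $\bar\F_p((t))$, and let $L|K$ be Galois with group
a non-trivial $p$-group. Frobenius is bijective on $L$, so $\J_\s=\J_\s^p$. Hence
$\J_\s=\m$ for $\s\ne1$, and $H=\m$. Here $\omega_A=0$, so Corollary \ref{detect}
needs its hypothesis. Theorem \ref{hn} still applies. It shows that $\cN(LK'|K')$ is
generated by an element whose valuation is positive but smaller than every positive
element of $\Gb$.
\end{ex}

\begin{ex}[\textbf{The precision}]\label{ex3}
Let $K$ be monogenic of characteristic $p$, with $w$ as in Lemma \ref{forms}. Let
$\rho=0$ and $v(c^p)=r$. Then $f=(w/c)^p-w/c$ has valuation $-r$ and defines the
trivial character. Choosing $c$ to be a $p$-th power, we get $df=-c^{-1}dw$. So
Theorem \ref{rsw}(ii) would be false with any $r_0<r/p$.
\end{ex}

\end{document}
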